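\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bF}{\mathcal{F}}
\newcommand{\bD}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[A short proof of Fourier interpolation with zeta zeros]{A short proof of Fourier interpolation \\ with zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bondarenko, Radchenko, and Seip that recovers an even function, analytic in a strip, from its values at the rotated nontrivial zeros of $\zeta(s)$ and the values of its Fourier transform at the points $(\log n)/(4\pi)$. The growth of the underlying modular integral is controlled by one uniform bound, which we prove by inspecting a point where a maximum is attained. The required lower bound for $\zeta(s)$ comes from averaging Hadamard's product. The proof assumes only textbook facts about the theta, lambda, and zeta functions.
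\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The explicit formula of Riemann and Weil ties the values of a test function $f$ at the zeros of $\zeta(s)$ to the values of its Fourier transform
\[ \widehat f(\xi)\coloneqq\int_{-\infty}^{\infty}f(x)e^{-2\pi ix\xi}\,dx \]
at the logarithms of the prime powers. Bondarenko, Radchenko, and Seip \cite{BRS} discovered that if the prime powers are replaced by the square roots of all positive integers, then the two sets of values determine an even function completely, with no redundancy.

To state their result, we write $\rho=\beta+i\gamma$ for a nontrivial zero of $\zeta(s)$ and $m(\rho)$ for its multiplicity, and we put $z_\rho\coloneqq(\rho-1/2)/i$. A function $f$ belongs to $\mathcal H_1$ if, for some $\eps>0$, it is analytic for $|\im z|<1/2+\eps$ and
\[ \sup_{|y|<1/2+\eps}\int_{-\infty}^{\infty}|f(x+iy)|(1+|x|)\,dx<\infty . \]
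An entire function is rapidly decaying if it is $O((1+|\re z|)^{-l})$ on each horizontal line for each $l>0$.

\begin{theorem}[{\cite[Thm.~1.1]{BRS}}]\label{thm:main}
There are even, rapidly decaying entire functions $U_n$ $(n\ge1)$ and $V_{\rho,j}$ $(\gamma>0,\ 0\le j<m(\rho))$, and an increasing sequence of positive numbers $T_k\to\infty$, such that
\begin{equation}\label{eq:main}
f(z)=\sum_{n=1}^{\infty}\widehat f\Big(\frac{\log n}{4\pi}\Big)U_n(z)
+\lim_{k\to\infty}\sum_{0<\gamma\le T_k}\sum_{j=0}^{m(\rho)-1}f^{(j)}(z_\rho)V_{\rho,j}(z)
\end{equation}
for all even $f$ in $\mathcal H_1$ and all $z$ with $|\im z|<1/2$. For all indices $n,n'$ and $(\rho,j),(\rho',j')$ in the above ranges, one has
\begin{align}
U_n^{(j')}(z_{\rho'})&=0, & V_{\rho,j}^{(j')}(z_{\rho'})&=\delta_{(\rho,j),(\rho',j')},\label{eq:int1}\\
\widehat U_n\Big(\frac{\log n'}{4\pi}\Big)&=\delta_{n,n'}, & \widehat V_{\rho,j}\Big(\frac{\log n'}{4\pi}\Big)&=0.\label{eq:int2}
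\end{align}
\end{theorem}

The purpose of this paper is to give a short and self-contained proof of this theorem.

Formula \eqref{eq:main} descends from the formula of Radchenko and Viazovska \cite{RV}, which recovers an even Schwartz function from the samples $f(\sqrt n)$ and $\widehat f(\sqrt n)$. Gerbelli-Gauthier and Venkatesh \cite{GV} have given a cohomological approach to that formula, and its basis functions are studied in detail in \cite{BBRSS}. For Theorem~\ref{thm:main}, we know of no proof other than the original one. It starts from a modular integral, namely a function $F(\tau,s)=\sum_{n\ge0}\alpha_n(s)e^{\pi in\tau}$ on the upper half-plane with
\begin{equation}\label{eq:feq}
F(\tau,s)+(\tau/i)^{-1/2}F(-1/\tau,s)=(\tau/i)^{-s/2}+(\tau/i)^{-(1-s)/2}.
\end{equation}
The Mellin transform of $F$, divided by the completed zeta function, is then integrated against $f$ around the critical strip.

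We keep this kernel and this contour integration, and we arrive at the basis constructed in \cite{BRS}. The difficulty lies in the estimates that make the integration legitimate for every even $f$ in $\mathcal H_1$. In \cite[Sec.~6]{BRS}, one follows the orbit of $\tau$ under the theta group to the fundamental domain, bounds the resulting cocycle in terms of a height and a word length, and estimates moments of both quantities along horizontal lines. The partial sums of the $\alpha_n(s)$ then require an analysis of oscillatory integrals. We replace all of this by the uniform bound
\begin{equation}\label{eq:key}
F(x+iy,s)\ll_s y^{-1/2},\qquad 0<y\le1,\quad 0\le\re s\le1.
\end{equation}
The reason for \eqref{eq:key} is that, for $|\tau|<1$, equation \eqref{eq:feq} bounds $y^{1/2}|F|$ at $\tau$ by $|\tau|^{1/2}$ times its value at $-1/\tau$, plus an error. Where it is needed, this contraction degenerates only at $\tau=\pm1$. Subtracting a suitable function $a+be^{\pi i\tau}$ from $F$ makes the error vanish to second order at these two points, and then a single application of \eqref{eq:feq} suffices.

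There are two further simplifications. First, the heights $T_k$ are supplied in \cite{BRS} by a theorem of Ramachandra and Sankaranarayanan \cite{RS}. We use instead a lower bound for $\zeta(s)$ that follows in a few lines from Hadamard's product. Second, we define $F$ by an ordinary Cauchy integral in the variable $1-2\lambda(\tau)$ and deduce \eqref{eq:int2} from the uniqueness of $F$. Neither bases of weakly holomorphic modular forms nor the interpolation basis of \cite{RV} are needed. That the contour integrals of \cite{RV} are Cauchy integrals in disguise was pointed out in \cite[Sec.~3.3]{BRS}, and Cauchy splittings in the lambda coordinate are used systematically by Hedenmalm \cite{H}. We do not recover the finer coefficient estimates of \cite[Sec.~6]{BRS}, which have other applications in that paper.

\subsection*{Outline of the paper}
Section~\ref{sec:modint} constructs $F(\tau,s)$. In Section~\ref{sec:kernel}, we form the kernel and prove Theorem~\ref{thm:main}, using \eqref{eq:key} and the lower bound for $\zeta(s)$. These two estimates are proved in Section~\ref{sec:est}, which does not depend on the arguments of Section~\ref{sec:kernel}.

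\section{Modular integrals of weight \texorpdfstring{$1/2$}{1/2}}\label{sec:modint}

We write $\tau=x+iy$ for a point of the upper half-plane $\HH$ and take principal branches for the powers of $\tau/i$. On functions $\phi\colon\HH\to\CC$, we have the involution
\[ \phi^*(\tau)\coloneqq(\tau/i)^{-1/2}\phi(-1/\tau). \]

\subsection{Preliminaries on the theta and lambda functions}
Let $\theta(\tau)\coloneqq\sum_{n\in\ZZ}e^{\pi in^2\tau}$ and $J\coloneqq1-2\lambda$, where $\lambda$ is the modular lambda function. Set
\[ \bF\coloneqq\{\tau\in\HH\colon |x|\le1,\ |\tau|\ge1\},\qquad
\bD\coloneqq\{\tau\in\HH\colon |x|<\min(1,|\tau|^2)\}. \]
Thus $\bD$ is the ideal quadrilateral with vertices $-1,0,1,\infty$. It is invariant under $\tau\mapsto-1/\tau$, and its closure contains $\bF$. We need the following classical facts (see \cite[Ch.~7]{A} and \cite[Chs.~V, VII]{C}).
\begin{itemize}
\item[(a)] Both $\theta$ and $J$ are analytic and $2$-periodic on $\HH$ and tend to $1$ as $y\to\infty$. Moreover, $\theta$ has no zeros, $\theta^*=\theta$, and $J(-1/\tau)=-J(\tau)$.
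\item[(b)] The function $J$ identifies $\Gamma(2)\backslash\HH$ with $\CC\sm\{\pm1\}$, where $\Gamma(2)$ is generated by $\tau\mapsto\tau+2$ and its conjugate under $\tau\mapsto-1/\tau$. It maps $\bD$ conformally onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$, and it maps $\bF$ onto $\{\re u\ge0\}\sm\{1\}$.
\item[(c)] As $\im\omega\to\infty$, we have
\[ \theta(\pm1-1/\omega)\sim2(\omega/i)^{1/2}e^{\pi i\omega/4},\qquad J(\pm1-1/\omega)\sim e^{-\pi i\omega}/8. \]
\end{itemize}
If $\tau=\pm1-1/\omega$ tends to $\pm1$ in $\overline{\bD}$, then $|\re\omega|\le1$ and $\im\omega=1/y+o(1)$. Hence
\begin{equation}\label{eq:cusp}
1+|J(\tau)|\asymp e^{\pi/y},\qquad |\theta(\tau)|\asymp(1+y^{-1/2})(1+|J(\tau)|)^{-1/4}
\end{equation}
on every subset of $\overline{\bD}\cap\HH$ that is bounded away from $0$.

\subsection{A Cauchy integral}
The region $\Omega\coloneqq\{v\colon|\re v|\le1/2+|\im v|\}$ lies in the slit plane. Let $L$ be its left boundary, oriented downwards. For $v$ in the slit plane, let $\tau_v$ be the point of $\bD$ with $J(\tau_v)=v$, so that $\tau_{-v}=-1/\tau_v$. Since $\Omega$ is bounded away from $\pm1$, we have $|\tau_v|\asymp1$ on $\Omega$.

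Suppose that $\phi$ is analytic on $\HH$ and $O(y^{-1/2})$ near $\pm1$. By (a) and \eqref{eq:cusp},
\[ p(v)\coloneqq\frac{\phi(\tau_v)+\phi^*(\tau_v)}{\theta(\tau_v)} \]
is an even analytic function with $p(v)\ll(1+|v|)^{1/4}$ on $\Omega$. For $u$ to the right of $L$, we put
\begin{equation}\label{eq:cauchy}
\Phi(u)\coloneqq\frac{p(0)}2+\frac1{2\pi i}\int_L\frac{u\,p(v)}{v(v-u)}\,dv .
\end{equation}

\begin{proposition}\label{prop:modint}
There is exactly one $2$-periodic analytic function $F$ on $\HH$ such that
\begin{equation}\label{eq:modint}
F+F^*=\phi+\phi^*\ \text{ on }\HH,\qquad F(\tau)\ll1+y^{-1/2}\ \text{ on }\bF .
\end{equation}
On $\bF$ it is given by $F(\tau)=\theta(\tau)\Phi(J(\tau))$.
\end{proposition}

\begin{proof}
If $G$ is the difference of two solutions, then $G/\theta$ is $2$-periodic and changes sign under $\tau\mapsto-1/\tau$. By (b), it is an odd analytic function of $u=J(\tau)$ on $\CC\sm\{\pm1\}$. By \eqref{eq:cusp}, this function is $O((1+|u|)^{1/4})$ for $\re u\ge0$, and hence everywhere. It is therefore entire and constant, and being odd, it vanishes.

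We turn to existence. For $u$ in the interior of $\Omega$, the integral of the integrand in \eqref{eq:cauchy} over all of $\partial\Omega$ is $2\pi i(p(u)-p(0))$. Substituting $v\mapsto-v$ on the right boundary, we get
\begin{equation}\label{eq:split}
\Phi(u)+\Phi(-u)=p(u).
\end{equation}
For $\re u\ge0$ and $v$ on $L$, we have $|v-u|\ge|\re v|\ge|v|/\sqrt2$, whence $|v-u|\gg|u|+|v|$ and
\[ \Phi(u)\ll1+\int_0^\infty\frac{|u|\,r^{-3/4}}{|u|+r}\,dr\ll(1+|u|)^{1/4}. \]
It follows that $F_0\coloneqq\theta\cdot(\Phi\circ J)$ is analytic and $2$-periodic on a neighborhood of $\bF+2\ZZ$ and is $O(1+y^{-1/2})$ on $\bF$. Since $J(i)=0$, \eqref{eq:split} gives $F_0+F_0^*=\phi+\phi^*$ near $i$.

As $F_0$ is bounded for $y\ge1$, it has an expansion $\sum_{n\ge0}\alpha_ne^{\pi in\tau}$. Let $F$ be the sum of this series, and let $y_0\in[0,1)$ be minimal such that it converges for $y>y_0$. By continuation along vertical lines, $F=F_0$ near each point of $\bF$ with $y>y_0$. Also, $F+F^*=\phi+\phi^*$ on the convex set where both $\im\tau$ and $\im(-1/\tau)$ exceed $y_0$.

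Suppose that $y_0>0$, and let $\tau_0=x+iy_0$ with $|x|\le1$. If $|\tau_0|\ge1$, then $F_0$ continues $F$ analytically across $\tau_0$. If $|\tau_0|<1$, then $\im(-1/\tau_0)>y_0$, and $\phi+\phi^*-F^*$ does so. This is impossible, because a power series has a singularity on its circle of convergence. Hence $y_0=0$.
\end{proof}

\subsection{The functions \texorpdfstring{$F(\tau,s)$}{F(tau,s)}}
For $s=\sigma+it$, let $\phi_s(\tau)\coloneqq(\tau/i)^{-s/2}$, so that $\phi_s^*=\phi_{1-s}$. Proposition~\ref{prop:modint} with $\phi=\phi_s$ yields a solution
\[ F(\tau,s)=\sum_{n\ge0}\alpha_n(s)e^{\pi in\tau} \]
of \eqref{eq:feq}. By uniqueness,
\begin{equation}\label{eq:sym}
F(\tau,1-s)=F(\tau,s),\qquad F(\tau,0)=F(\tau,1)=1 .
\end{equation}

\begin{lemma}\label{lem:decay}
For $y\ge1$ and $n\ge0$, each of the functions
\[ F(\tau,s),\qquad e^{-\pi n}\alpha_n(s),\qquad e^{\pi y}\big(F(\tau,s)-\alpha_0(s)\big) \]
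is entire in $s$ and $O(e^{\pi|t|/4}(1+|t|)^{-l})$ for every $l>0$, uniformly in $\tau$, $n$, and bounded $\sigma$.
\end{lemma}

\begin{proof}
First let $\tau=\tau_v$ with $v$ in $\Omega$. Since $|\tau|\asymp1$ and $|\arg(\tau/i)|\le\pi/2-y/|\tau|$,
\[ \phi_s(\tau)\ll e^{\pi|t|/4}e^{-|t|y/(2|\tau|)}\ll e^{\pi|t|/4}(1+|t|)^{-l}y^{-l}, \]
and the same bound holds for $\phi_{1-s}$. By \eqref{eq:cusp}, both $y^{-l}$ and $1/\theta(\tau)$ are $O((1+|v|)^{1/4})$, so
\begin{equation}\label{eq:pbound}
p(v)\ll e^{\pi|t|/4}(1+|t|)^{-l}(1+|v|)^{1/2}.
\end{equation}
On the half-plane $y\ge1$, the functions $\theta$ and $u=J(\tau)$ are bounded, and the kernel in \eqref{eq:cauchy} is $O(|v|^{-2})$. This proves the claim for $F(\tau,s)$. The other two claims follow from Cauchy's formula and Schwarz's lemma in the variable $e^{\pi i\tau}$.
\end{proof}

\section{The Dirichlet series kernel and the interpolation formula}\label{sec:kernel}

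Let $Z(s)\coloneqq\pi^{-s/2}\Gamma(s/2)\zeta(s)$. We recall that $Z(1-s)=Z(s)$, that the only poles of $Z$ are simple poles at $0$ and $1$, and that its zeros are the numbers $\rho$, which satisfy $0<\beta<1$ and $\gamma\ne0$. In each vertical strip, $Z(s)\ll|t|^{O(1)}e^{-\pi|t|/4}$ for $|t|\ge2$. The following two estimates will be proved in Section~\ref{sec:est}.

\begin{proposition}\label{prop:growth}
If $0\le\re s\le1$, then $F(x+iy,s)\ll_s y^{-1/2}$ for all real $x$ and $0<y\le1$.
\end{proposition}

\begin{lemma}\label{lem:zeta}
There is an increasing sequence of positive numbers $T_k\to\infty$ such that
\[ |Z(\sigma+iT_k)|\gg T_k^{-1/4}e^{-\pi T_k/4},\qquad -1\le\sigma\le2 . \]
\end{lemma}

\subsection{The Mellin transform and the kernel}
For $\re w>\max(1,\sigma,1-\sigma)$, we set
\[ A(w,s)\coloneqq\frac12\int_0^\infty\big(F(iy,s)-\alpha_0(s)\big)y^{w/2}\,\frac{dy}y . \]
Applying \eqref{eq:feq} in the range $0<y<1$, we see that the integral converges and that
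\begin{equation}\label{eq:A}
A(w,s)=\frac1{w-s}+\frac1{w-1+s}+B(w,s),
\end{equation}
where
\begin{equation}\label{eq:B}
B(w,s)\coloneqq-\frac{\alpha_0(s)}w-\frac{\alpha_0(s)}{w-1}
+\frac12\int_1^\infty\big(F(iy,s)-\alpha_0(s)\big)\big(y^{w/2}-y^{(1-w)/2}\big)\frac{dy}y .
\end{equation}
The last integral is entire in $(w,s)$ by Lemma~\ref{lem:decay}. Thus $A$ is meromorphic, and these formulas and \eqref{eq:sym} give
\begin{equation}\label{eq:Asym}
A(1-w,s)=-A(w,s),\qquad A(w,1-s)=A(w,s),\qquad A(w,0)=A(w,1)=0 .
\end{equation}
Following \cite[Sec.~4.2]{BRS}, we define
\[ H(w,s)\coloneqq\frac{Z(s)}{Z(w)}A(w,s),\qquad
h_n(s)\coloneqq\frac{Z(s)}2\sum_{d^2\mid n}\mu(d)\alpha_{n/d^2}(s),\quad n\ge1, \]
where $\mu$ is the M\"obius function.

\begin{lemma}\label{lem:kernel}
Fix $s$ with $0<\re s<1$.
\begin{itemize}
\item[(i)] For $\re w>1$, we have $H(w,s)=\sum_{n\ge1}h_n(s)n^{-w/2}$. On each line $\re w=c>1$, the partial sums of this series are uniformly $O(|w|)$.
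\item[(ii)] For $-1\le\re w\le2$ and large $T=\im w$, we have $A(w,s)\ll T^{5/8}e^{-\pi T/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with two standard arguments for coefficients of cusp forms (see \cite[Ch.~5]{I}). On the segment $|x|\le1$, $y=1/N$, we have $F(\tau,s)\ll N^{1/2}$ by Proposition~\ref{prop:growth}, and the geometric sum $\sum_{n=1}^Ne^{-\pi in\tau}$ is $O(1/|\tau|)$. Hence
\begin{equation}\label{eq:partial}
\sum_{n=1}^N\alpha_n(s)=\frac12\int_{-1+i/N}^{1+i/N}F(\tau,s)\sum_{n=1}^Ne^{-\pi in\tau}\,d\tau\ll N^{1/2}\log2N .
\end{equation}
Parseval's identity on the same segment gives $\sum_{n\le N}|\alpha_n(s)|^2\ll N$, and so $\sum_{n\le N}|\alpha_n(s)|\ll N$. We may therefore integrate termwise to get
\begin{equation}\label{eq:dirichlet}
A(w,s)=\frac12\pi^{-w/2}\Gamma(w/2)\sum_{n\ge1}\alpha_n(s)n^{-w/2},\qquad\re w>2,
\end{equation}
with absolute convergence. Since $1/\zeta(w)=\sum\mu(d)(d^2)^{-w/2}$, the identity in (i) holds for $\re w>2$. By \eqref{eq:partial},
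\[ \sum_{n\le N}h_n(s)\ll\sum_{d\le\sqrt N}\frac{N^{1/2}\log2N}d\ll N^{1/2}\log^22N, \]
and (i) follows by partial summation and analytic continuation.

By \eqref{eq:dirichlet} and Stirling's formula, $A(w,s)\ll|T|^{5/8}e^{-\pi|T|/4}$ for $\re w=9/4$ and $|T|\ge1$. By \eqref{eq:Asym}, the same holds for $\re w=-5/4$. In the half-strip $T\ge1+|t|$ between these lines, $A(w,s)$ is analytic and bounded, by \eqref{eq:A} and \eqref{eq:B}. The Phragm\'en--Lindel\"of principle, applied there to $w^{-5/8}e^{-\pi iw/4}A(w,s)$, gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Throughout, $s=1/2+iz$. We take $T_k$ from Lemma~\ref{lem:zeta} and define, at first for $s\ne0,1,\rho,1-\rho$,
\begin{equation}\label{eq:basis}
U_n(z)\coloneqq\frac{n^{-1/4}}{2\pi}h_n(s),\qquad
V_{\rho,j}(z)\coloneqq-\Res_{w=\rho}\frac{(w-\rho)^j}{i^jj!}H(w,s).
\end{equation}
These functions are even by \eqref{eq:sym} and \eqref{eq:Asym}.

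\subsubsection*{Proof of \eqref{eq:main}}
Let $f$ be an even function in $\mathcal H_1$, and set $g(w)\coloneqq f((w-1/2)/i)$, so that $g(1-w)=g(w)$. Fix $c$ with $1<c<\min(1+\eps,2)$. Then $wg(w)$ is integrable on the line $\re w=c$. The mean value property on small discs gives $g(w)\ll(1+|\im w|)^{-1}$ for $1-c\le\re w\le c$. Moving the line of integration to $\re w=1/2$, we find that
\begin{equation}\label{eq:fourier}
\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}g(w)n^{-w/2}\,dw=\frac{n^{-1/4}}{2\pi}\widehat f\Big(\frac{\log n}{4\pi}\Big).
\end{equation}

Let $0<\re s<1$. If $Z(s)=0$, then \eqref{eq:main} is immediate from evenness and \eqref{eq:int1}, which is proved below. We may thus assume that $Z(s)\ne0$. We integrate $H(w,s)g(w)\,dw$ around the rectangle $1-c\le\re w\le c$, $|\im w|\le T_k$, with $k$ large. This differential is invariant under $w\mapsto1-w$. Hence opposite sides contribute equally, and the residues at $\rho$ and $1-\rho$ agree. The points $0$ and $1$ are not poles, since $1/Z$ vanishes there. By \eqref{eq:A}, the residues at $s$ and $1-s$ add up to $2g(s)$, also when these points coincide.

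On the top side, Lemmas~\ref{lem:zeta} and~\ref{lem:kernel}(ii) give
\[ H(w,s)g(w)\ll T_k^{1/4}\,T_k^{5/8}\,T_k^{-1}=T_k^{-1/8}. \]
The residue theorem therefore yields
\[ g(s)=\frac1{2\pi i}\int_{c-iT_k}^{c+iT_k}H(w,s)g(w)\,dw-\sum_{0<\gamma\le T_k}\Res_{w=\rho}H(w,s)g(w)+O(T_k^{-1/8}). \]
By Lemma~\ref{lem:kernel}(i) and dominated convergence, the integral tends to the integral over the whole line, and the latter may be computed termwise. In view of \eqref{eq:fourier}, this gives the first series in \eqref{eq:main}. Inserting the Taylor series $g(w)=\sum_{j\ge0}f^{(j)}(z_\rho)(w-\rho)^j/(i^jj!)$ into the residues gives the second.

\subsubsection*{Analyticity and decay of the basis functions}
By \eqref{eq:sym}, $\alpha_n(0)=\alpha_n(1)=0$ for $n\ge1$, so $U_n$ is entire. By Lemma~\ref{lem:decay} and the bound for $Z(s)$, it decays rapidly, uniformly in horizontal strips.

Next, let $P$ be the principal part at $\rho$ of the function
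\[ r(w)\coloneqq\frac{(w-\rho)^j}{i^jj!\,Z(w)} . \]
Since the residue of $r(w)/(s-w)$ at $w=\rho$ is $P(s)$, we get from \eqref{eq:A} that
\begin{equation}\label{eq:V}
V_{\rho,j}(z)=Z(s)\Big(P(s)+P(1-s)-\frac1{2\pi i}\oint r(w)B(w,s)\,dw\Big),
\end{equation}
where the integral is over a fixed small circle about $\rho$. By Lemma~\ref{lem:decay}, this integral is entire in $s$ and $O(e^{\pi|t|/4}(1+|t|)^{-l})$ in vertical strips. The poles of $P(s)$ and $P(1-s)$ are cancelled by zeros of $Z(s)$, and the expression in parentheses vanishes at $s=0,1$ by \eqref{eq:Asym}. Hence $V_{\rho,j}$ is also entire and decays rapidly, uniformly in horizontal strips.

\subsubsection*{Proof of \eqref{eq:int1} and \eqref{eq:int2}}
Let $\rho'$ be a zero with positive imaginary part. Since $Z(s)r(s)=(z-z_\rho)^j/j!$, the definition of $h_n$ and \eqref{eq:V} show that both
\[ U_n(z)\qquad\text{and}\qquad V_{\rho,j}(z)-\delta_{\rho,\rho'}\frac{(z-z_\rho)^j}{j!} \]
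are products of $Z(s)$ and a function analytic at $s=\rho'$. This proves \eqref{eq:int1}.

For the Fourier transforms, we fix an integer $\nu\ge1$ and write
\[ I[G(s)]\coloneqq\frac1{4\pi i}\int_{2-i\infty}^{2+i\infty}Z(s)G(s)\nu^{-s/2}\,ds . \]
Expanding $\zeta(s)$ in its Dirichlet series and applying Mellin inversion to the gamma function, we get
\[ I[\phi_s(\tau)]=\sum_{k\ge1}e^{\pi ik^2\nu\tau}\eqqcolon\Theta(\tau),\qquad\tau\in\HH . \]
The function $\Theta$ is $2$-periodic and $O(y^{-1/2})$, so the unique solution of \eqref{eq:modint} with $\phi=\Theta$ is $\Theta$ itself. Formula \eqref{eq:cauchy} is linear in $\phi$, and by \eqref{eq:pbound} we may interchange it with $I$. Thus
\begin{equation}\label{eq:reproduce}
I[F(\tau,s)]=\Theta(\tau)=I[\phi_s(\tau)],\qquad y\ge1 .
\end{equation}
Taking Fourier coefficients, we see that $I[\alpha_n(s)]=1$ if $n=k^2\nu$ for some $k\ge1$, and that $I[\alpha_n(s)]=0$ for all other $n\ge0$. Consequently,
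\[ \frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}h_n(s)\nu^{-s/2}\,ds=\sum_{\substack{d,k\ge1\\ d^2k^2\nu=n}}\mu(d)=\delta_{n,\nu}. \]
Since \eqref{eq:fourier} holds with $c=2$ for the basis functions, this is the first half of \eqref{eq:int2}.

Finally, for $\re s=2$ and $0<\re w<1$, the two fractions in \eqref{eq:A} can be absorbed into the integral in \eqref{eq:B}:
\[ A(w,s)=-\frac{\alpha_0(s)}w-\frac{\alpha_0(s)}{w-1}
+\frac12\int_1^\infty\big(F(iy,s)-\phi_s(iy)-\alpha_0(s)\big)\big(y^{w/2}-y^{(1-w)/2}\big)\frac{dy}y . \]
We may apply $I$ under the integral sign, by Lemma~\ref{lem:decay} and because $|\phi_s(iy)|=1/y$. Since $I[\alpha_0(s)]=0$, we obtain $I[A(w,s)]=0$ from \eqref{eq:reproduce}. Multiplying by $r(w)$, integrating over a small circle about $\rho$, and using \eqref{eq:basis} and \eqref{eq:fourier}, we conclude that $\widehat V_{\rho,j}((\log\nu)/(4\pi))=0$. \qed

\section{Estimates for \texorpdfstring{$F(\tau,s)$ and $\zeta(s)$}{F(tau,s) and zeta(s)}}\label{sec:est}

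\subsection{The modular integral near the real line}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix $s$. Let $Q(\tau)=a+be^{\pi i\tau}$, and set
\[ G(\tau)\coloneqq F(\tau,s)-Q(\tau),\qquad R\coloneqq G+G^*=\phi_s+\phi_{1-s}-Q-Q^*. \]
The last expression is analytic at $\pm1$. With $\kappa=e^{\pi i/4}$, the periodicity of $Q$ gives
\[ (Q+Q^*)(1)=(1+\kappa)Q(1),\qquad (Q+Q^*)'(1)=(1+\kappa)Q'(1)-\tfrac{\kappa}2Q(1). \]
Since $1+\kappa\ne0$ and the values $Q(1)$ and $Q'(1)$ can be prescribed freely, we may choose $a$ and $b$ so that $R$ vanishes to second order at $1$. As $R^*=R$, it then also vanishes to second order at $-1$. Moreover, $R(\tau)\ll|\tau|^{-1/2}\le y^{-1/2}$ for $|\tau|\le1$, because $0\le\re s\le1$. Hence there is a constant $C$ such that
\[ y^{1/2}|R(\tau)|\le C|1-\tau^2|^2,\qquad\tau\in\HH,\quad|\tau|\le1 . \]

Put $W(\tau)\coloneqq y^{1/2}|G(\tau)|$, and write $\tau'=-1/\tau$ and $y'=\im\tau'=y/|\tau|^2$. From $G=R-G^*$, we get
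\begin{equation}\label{eq:contract}
W(\tau)\le|\tau|^{1/2}W(\tau')+C|1-\tau^2|^2,\qquad|\tau|\le1 .
\end{equation}
By \eqref{eq:modint} and periodicity, we may enlarge $C$ so that also
\begin{equation}\label{eq:base}
W(\tau)\le C(1+y^{1/2})\qquad\text{if }\tau\in\bF\text{ or }y\ge1 .
\end{equation}

Let $0<\delta<1$, and let $M$ be the maximum of $W$ on the strip $\delta\le y\le1$. By periodicity, it is attained at a point $\tau$ with $|x|\le1$. Set $r=|\tau|$. If $r\ge1$, then $M\le2C$ by \eqref{eq:base}. If $r<1$ and \eqref{eq:base} applies to $\tau'$, then \eqref{eq:contract} gives $M\le6C$, since $ry'=y/r\le1$.

In the remaining case, $r<1$, $\delta<y'<1$, and $\tau'\notin\bF$. Then $W(\tau')\le M$. Also $|\re\tau'|>1$, which means that $|x|>r^2$. Therefore
\[ |1-\tau^2|^2=(1+r^2)^2-4x^2\le(1-r^2)(1+3r^2)\le16(1-r^{1/2}), \]
and \eqref{eq:contract} gives
\[ M\le r^{1/2}M+16C(1-r^{1/2}). \]
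Thus $M\le16C$ in all cases. Since $C$ does not depend on $\delta$ and $Q$ is bounded, the proposition follows.
\end{proof}

\subsection{The zeta function on horizontal segments}
We choose the heights by averaging, as in the classical proof of \cite[Thm.~9.7]{T}. To get an explicit exponent, we compare two points on a horizontal line by means of Hadamard's product, a device familiar from conditional bounds for $\zeta(s)$ such as those in \cite{CC}.

In this subsection, zeros are counted with multiplicity. We use the product formula
\[ \xi(w)\coloneqq w(w-1)Z(w)=\prod_\rho\Big(1-\frac w\rho\Big), \]
in which $\rho$ is paired with $1-\rho$ (see \cite[Ch.~2]{E}). We also use that there are $\frac T{2\pi}\log\frac T{2\pi e}+O(\log T)$ zeros with $0<\gamma\le T$ (see \cite[Thm.~9.4]{T}).

\begin{proof}[Proof of Lemma~\ref{lem:zeta}]
Suppose that $t$ is not the ordinate of a zero. Since $|\sigma+it-\rho|\ge|t-\gamma|$, we have for all real $\sigma$ that
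\begin{equation}\label{eq:hadamard}
\log\frac{|\xi(2+it)|}{|\xi(\sigma+it)|}\le D(t)\coloneqq\sum_\rho\frac12\log\Big(1+\frac{(2-\beta)^2}{(t-\gamma)^2}\Big).
\end{equation}
We integrate $D$ over $[T,2T]$. The term belonging to $\rho$ is positive, and its integral over $\RR$ is $\pi(2-\beta)$. There are $\frac T{2\pi}\log T+O(T)$ zeros with $T-1\le\gamma\le2T+1$, and the mean of their real parts is $1/2$, by the symmetry $\rho\mapsto1-\overline\rho$. These zeros therefore contribute at most $\frac34T\log T+O(T)$.

A zero whose ordinate is at distance $d>1$ from $[T,2T]$ contributes at most
\[ \int_T^{2T}\frac{2\,dt}{(t-\gamma)^2}=\frac{2T}{d(d+T)}. \]
There are $O(\log(T+n))$ such zeros with $n<d\le n+1$, so together they contribute $O(\log^2T)$.

It follows that $D(t)\le\frac34\log T+O(1)$ for some $t$ in $[T,2T]$ that is not an ordinate. For this $t$ and $-1\le\sigma\le2$, \eqref{eq:hadamard} and Stirling's formula give
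\[ |Z(\sigma+it)|\gg t^{-3/4}|Z(2+it)|\gg t^{-1/4}e^{-\pi t/4}. \]
We let $T_k$ be the value of $t$ obtained for $T=3^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1979.

\bibitem{BBRSS} D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip, and Q. Sun, \emph{The basis functions of Fourier interpolation}, arXiv:2512.18677.

\bibitem{BRS} A. Bondarenko, D. Radchenko, and K. Seip, \emph{Fourier interpolation with zeros of zeta and $L$-functions}, Constr. Approx. \textbf{57} (2023), 405--461; arXiv:2005.02996.

\bibitem{CC} E. Carneiro and V. Chandee, \emph{Bounding $\zeta(s)$ in the critical strip}, J. Number Theory \textbf{131} (2011), 363--384.

\bibitem{C} K. Chandrasekharan, \emph{Elliptic Functions}, Springer, Berlin, 1985.

\bibitem{E} H. M. Edwards, \emph{Riemann's Zeta Function}, Academic Press, New York, 1974.

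\bibitem{GV} M. Gerbelli-Gauthier and A. Venkatesh, \emph{Cohomology of Fuchsian groups and Fourier interpolation}, arXiv:2406.19511.

\bibitem{H} H. Hedenmalm, \emph{Skewed hyperbolic Fourier series}, arXiv:2612.20064.

\bibitem{I} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

\bibitem{RS} K. Ramachandra and A. Sankaranarayanan, \emph{Notes on the Riemann zeta-function}, J. Indian Math. Soc. \textbf{57} (1991), 67--77.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, Oxford, 1986.

\end{thebibliography}

\end{document}
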